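\documentclass[12pt, onecolumn, letterpaper]{IEEEtran}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{ex}{Example}
\newenvironment{demo}{\par{\em Proof: \ }}{\hspace*{5mm}$\triangle$\par\bigskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\add}{\Z_2\Z_4}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\br}{\bar{r}}
\newcommand{\bk}{\bar{k}}

\title{$\add$-linear codes: rank and kernel\\ from one alternating map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A binary code is $\add$-linear when it is the Gray image of a subgroup of
$\Z_2^\alpha\times\Z_4^\beta$. Fern\'andez-C\'ordoba, Pujol and Villanueva
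determined which pairs $(r,k)$ occur as the rank and the kernel dimension of
such a code of a given type. A short, self-contained proof of their theorem is
presented. The syndrome of the binary sum of two codewords defines an
alternating bilinear map, whose values give the rank and whose radical gives
the kernel. All the restrictions on $(r,k)$ are read from this map, and one
evaluation of it shows that every remaining pair occurs. The possible values
of each parameter alone follow as a corollary.
\end{abstract}

\section{Introduction}

Write $\Z_q$ for the integers modulo $q$, and put
$A=\Z_2^\alpha\times\Z_4^\beta$. A subgroup $\cC$ of $A$ is a
{\em $\add$-additive code}. The {\em Gray map}
$\Phi:A\rightarrow\Z_2^{\alpha+2\beta}$ is the bijection that keeps the binary
coordinates and rewrites each quaternary coordinate by the rule
$$0\mapsto(0,0),\qquad 1\mapsto(0,1),\qquad 2\mapsto(1,1),\qquad
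3\mapsto(1,0).$$
The image $C=\Phi(\cC)$ is a {\em $\add$-linear code}. These codes go back to
Delsarte \cite{del}, and they include the binary linear codes and the
$\Z_4$-linear codes of \cite{Sole}. General references are \cite{AddDual} and
\cite{Book}.

The code $C$ need not be linear, but it lies between two linear codes: its
{\em kernel} $K(C)=\{x \mid x+C=C\}$ and its span $\langle C\rangle$. Their
dimensions are written $ker(C)$ and $rank(C)$. Fern\'andez-C\'ordoba, Pujol
and Villanueva found the possible values of these parameters for
$\Z_4$-linear codes in \cite{Z4RK}. In \cite{FPV} they did so for
$\add$-linear codes of any type, and their main theorem lists the pairs of
values that occur together. Similar questions were later studied for cyclic
codes \cite{Cyclic} and for odd primes \cite{SWL}, \cite{LSW}.

The proof in \cite{FPV} works with generator matrices. It uses the canonical
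form of \cite{AddDual}, an explicit generating set of $\langle C\rangle$, a
system of coset representatives of $K(C)$, a result on kernels from
\cite{PhLe95}, and the theorem on the rank of a symplectic matrix from
\cite{MacW}. It has three constructions, and the verification of the one for
pairs is left to the reader. Del R\'{\i}o and Rif\`a
\cite[Lemmas 3.4--3.6]{RioRifa} shortened part of this argument, in the wider
class of $\Z_2\Z_4Q_8$-codes. They described the kernel and the span, and
bounded the rank, by means of the {\em swapper}, which in $A$ is twice the
componentwise product. Those lemmas give neither the parity condition in the
theorem nor the existence of the codes.

The purpose of this paper is to prove the whole theorem more simply. We take
the swapper modulo the code. It then becomes an alternating map
$V\times V\rightarrow W$ of binary vector spaces, and the two quantities to be
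classified are just $\dim V$ and $\dim W$. No canonical form or coset
decomposition is needed, and nothing is assumed beyond elementary linear
algebra and the structure of finite abelian groups. The ingredients that come
from earlier work are credited, and proved, where they appear.

Section \ref{sec:prelim} defines the map. Sections \ref{sec:rank} and
\ref{sec:kernel} express the rank and the kernel dimension through it.
Section \ref{sec:pairs} proves the theorem, first the bounds and then the
construction, and Section \ref{sec:concl} contains some closing remarks.

\section{Preliminaries}\label{sec:prelim}

Fix a $\add$-additive code $\cC\subseteq A$ and put $C=\Phi(\cC)$. As a group,
$\cC\cong\Z_2^\gamma\times\Z_4^\delta$ for some $\gamma$ and $\delta$, so
$\cC_b=\{u\in\cC\mid 2u=0\}$ has $2^{\gamma+\delta}$ elements. If the
projection of $\cC_b$ to $\Z_2^\alpha$ has dimension $\kappa$, then $\cC$ and
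$C$ have {\em type} $(\alpha,\beta;\gamma,\delta;\kappa)$. Following
\cite{FPV}, we define $s$, $\br$ and $\bk$ by
$$s=\beta-(\gamma-\kappa)-\delta,\qquad rank(C)=\gamma+2\delta+\br,\qquad
ker(C)=\gamma+2\delta-\bk.$$
Thus $2^{\br}=|\langle C\rangle|/|C|$ and $2^{\bk}=|C|/|K(C)|$.

We write $u*v$ for the componentwise product in $A$, and
$2A=\{0\}^\alpha\times\{0,2\}^\beta$. The only property of the Gray map that
we need is the following identity, which comes from \cite{Sole}.

\begin{lemm}\label{lem:gray}
If $u,v\in A$, then $\Phi(u)+\Phi(v)=\Phi(u+v+2u*v)$. In particular,
$\Phi(u)+\Phi(d)=\Phi(u+d)$ whenever $d\in 2A$.
\end{lemm}

\begin{demo}
It suffices to check one coordinate, and the binary case is clear. In $\Z_4$,
adding $2$ complements both bits of the image, which settles the case where
$u$ or $v$ is even. If both are odd, then both sides are $(0,0)$ for $u=v$ and
$(1,1)$ for $u\neq v$.
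\end{demo}

A {\em syndrome map} for $\cC$ is a group homomorphism $\sigma$ defined on $A$
with $\sigma^{-1}(0)=\cC$, for instance the quotient map
$A\rightarrow A/\cC$. Choose any such map and define
$$B(u,v)=\sigma(2u*v)\qquad\text{for } u,v\in\cC.$$
By Lemma \ref{lem:gray}, $B(u,v)$ is the syndrome of
$\Phi^{-1}(\Phi(u)+\Phi(v))$. Hence
\begin{equation}\label{eq:test}
\Phi(u)+\Phi(v)\in C\quad\Longleftrightarrow\quad B(u,v)=0.
\end{equation}

\begin{lemm}\label{lem:B}
The map $B$ is symmetric, additive in each argument, and alternating, that is,
$B(u,u)=0$. Its values lie in $\sigma(2A)$, a binary vector space of
dimension $s$.
\end{lemm}

\begin{demo}
The product $*$ is commutative and distributive, and $2u*u=2u\in\cC$. The
elements of $\cC_b$ that project to zero in $\Z_2^\alpha$ form the group
$\cC\cap 2A$, which therefore has order $2^{\gamma+\delta-\kappa}$. Since
$2A\cong\Z_2^\beta$, we get $\sigma(2A)\cong 2A/(\cC\cap 2A)\cong\Z_2^s$.
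\end{demo}

In particular, every type consists of nonnegative integers such that
\begin{equation}\label{eq:type}
\kappa\leq\min(\alpha,\gamma)\qquad\text{and}\qquad s\geq 0.
\end{equation}

\section{Rank of $\add$-additive codes}\label{sec:rank}

Let $W$ be the subspace of $\sigma(2A)$ spanned by the values of $B$. The
description of $\langle C\rangle$ in the next proof is due to \cite{FPV}, and
we verify it as in \cite[Lemma 3.6]{RioRifa}.

\begin{prop}\label{prop:rank}
We have $\br=\dim W\leq s$.
\end{prop}

\begin{demo}
Let $\cS$ be the group generated by $\cC$ and the vectors $2u*v$ with
$u,v\in\cC$. Then $\sigma(\cS)=W$, so $|\cS|=|\cC|\,|W|$, and it is enough to
show that $\Phi(\cS)=\langle C\rangle$.

The vector $2u*v$ does not change when elements of $2A$ are added to $u$ and
$v$, so it lies in $\cS$ for all $u,v\in\cS$. By Lemma \ref{lem:gray},
$\Phi(\cS)$ is linear, and hence contains $\langle C\rangle$. Conversely, each
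element of $\cS$ is obtained from an element of $\cC$ by adding vectors $2u*v$
with $u,v\in\cC$. By Lemma \ref{lem:gray}, each addition changes the Gray
image by $\Phi(2u*v)=\Phi(u)+\Phi(v)+\Phi(u+v)\in\langle C\rangle$.
\end{demo}

\section{Kernel dimension of $\add$-additive codes}\label{sec:kernel}

Let $\cK=\{u\in\cC\mid B(u,v)=0\text{ for all }v\in\cC\}$ be the radical of
$B$, and put $V=\cC/\cK$. The equality $K(C)=\Phi(\cK)$ below is the
description of the kernel given in \cite{FPV}.

\begin{prop}\label{prop:kernel}
The group $V$ is a binary vector space, and $\bk=\dim V\leq\delta$.
\end{prop}

\begin{demo}
Since $\cC_b\subseteq\cK$, the group $V$ is a quotient of
$\cC/\cC_b\cong\Z_2^\delta$. Since $0\in C$, we have $K(C)\subseteq C$, and
then (\ref{eq:test}) gives $K(C)=\Phi(\cK)$. Hence $2^{\bk}=|V|$.
\end{demo}

\section{Pairs of rank and kernel dimension of $\add$-additive codes}
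\label{sec:pairs}

The map $B$ induces a symmetric, alternating bilinear map
$V\times V\rightarrow W$, also written $B$, whose radical is zero and whose
values span $W$. This accounts for all the relations between $\br$ and $\bk$.

\begin{prop}\label{prop:pairs}
For every $\add$-linear code, either $\br=\bk=0$ or
\begin{equation}\label{eq:pairs}
2\leq\bk\leq\delta,\qquad
1\leq\br\leq\min\left(s,\binom{\bk}{2}\right),\qquad
\bk\text{ is even if }\br=1.
\end{equation}
\end{prop}

\begin{demo}
We know that $\br=\dim W\leq s$ and $\bk=\dim V\leq\delta$. If $W=0$, then
$V=0$, so assume $\br\geq1$. For a basis $b_1,\ldots,b_{\bk}$ of $V$, the
values $B(b_i,b_j)$ with $i<j$ span $W$. Thus $\br\leq\binom{\bk}{2}$, which
also gives $\bk\geq2$.

If $\br=1$, then $B$ is a nondegenerate alternating form, and a standard
argument applies. Take a maximal subspace $U\subseteq V$ with $B(U,U)=0$. Any
$v\in U^\perp$ could be adjoined to $U$, because $B(v,v)=0$. So $U=U^\perp$,
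and $\bk=\dim U+\dim U^\perp$ is even.
\end{demo}

For the converse, we first treat the smallest type allowed by
(\ref{eq:pairs}). The sets $I_t$ below are the supports of the columns
proposed in \cite[Theorem 4]{FPV}. Reading them as parity checks gives both
parameters from one formula.

\begin{lemm}\label{lem:core}
Let $m\geq2$ and $1\leq\rho\leq\binom{m}{2}$, with $m$ even if $\rho=1$. Then
$\Z_4^{m+\rho}$ has a subgroup $\cD\cong\Z_4^m$ whose Gray image has
$\br=\rho$ and $\bk=m$.
\end{lemm}

\begin{demo}
Let $I_1=\{1,\ldots,m\}$, and let $I_2,\ldots,I_\rho$ be distinct two-element
subsets of $I_1$. In every case $|I_\rho|$ is even. Define
$\sigma:\Z_4^m\times\Z_4^\rho\rightarrow\Z_4^\rho$ by
$$\sigma(x,y)_t=y_t-\sum_{i\in I_t}x_i,$$
and put $\cD=\sigma^{-1}(0)$. Each $x$ extends to exactly one codeword, so
$\cD\cong\Z_4^m$. Let $v_i$ be the codeword whose part $x$ is the $i$th unit
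vector. Its coordinate $y_t$ is $1$ if $i\in I_t$, and $0$ otherwise. Hence,
for $u=(x,y)\in\cD$,
\begin{equation}\label{eq:eval}
B(u,v_i)_t=\begin{cases}
2(y_t-x_i) & \text{if } i\in I_t,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}

For $i\neq j$, formula (\ref{eq:eval}) shows that $B(v_j,v_i)$ has a $2$ in
the positions $t$ with $\{i,j\}\subseteq I_t$, and zeros elsewhere. Write
$e_1,\ldots,e_\rho$ for the unit vectors of $\Z_4^\rho$. Since
$\rho-1<\binom{m}{2}$, some pair $\{i,j\}$ is not among $I_2,\ldots,I_\rho$,
and it gives the value $2e_1$. For $t\geq2$, the pair $I_t$ gives
$2e_1+2e_t$. So $W=\{0,2\}^\rho$, and $\br=\rho$ by Proposition
\ref{prop:rank}.

Now let $u=(x,y)\in\cK$. By (\ref{eq:eval}), $x_i\equiv y_t\pmod 2$ whenever
$i\in I_t$. Taking $t=1$ and $t=\rho$, we see that $x_1,\ldots,x_m$ and
$y_\rho$ all have the same parity. As $y_\rho$ is the sum of an even number of
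the $x_i$, they are all even, so $u\in2\cD$. The inclusion $2\cD\subseteq\cK$
is clear. Thus $V=\cD/2\cD\cong\Z_2^m$, and $\bk=m$ by Proposition
\ref{prop:kernel}.
\end{demo}

\begin{theo}\label{theo:main}
Let the nonnegative integers $\alpha,\beta,\gamma,\delta,\kappa$ satisfy
(\ref{eq:type}), where $s=\beta-(\gamma-\kappa)-\delta$. A $\add$-linear code
$C$ of type $(\alpha,\beta;\gamma,\delta;\kappa)$ with
$$rank(C)=\gamma+2\delta+\br\qquad\text{and}\qquad
ker(C)=\gamma+2\delta-\bk$$
exists if and only if the integers $\br$ and $\bk$ are both zero or satisfy
(\ref{eq:pairs}).
\end{theo}

\begin{demo}
Necessity is Proposition \ref{prop:pairs}. For sufficiency, put
$$\cL=\Z_2^{\kappa}\times\{0\}^{\alpha-\kappa}\times\{0,2\}^{\gamma-\kappa}
\times\Z_4^{\delta-\bk}\times\{0\}^{s-\br},$$
where the first $\alpha$ coordinates are binary and the others quaternary.
Each factor has a linear Gray image, so $L=\Phi(\cL)$ is linear. If
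$\br=\bk=0$, take $\cC=\cL$. Otherwise take $\cC=\cL\times\cD$, with $\cD$
given by Lemma \ref{lem:core} for $m=\bk$ and $\rho=\br$.

In both cases $\cC\cong\Z_2^\gamma\times\Z_4^\delta$, there are
$(\gamma-\kappa)+\delta+s=\beta$ quaternary coordinates, and the binary
projection of $\cC_b$ has dimension $\kappa$. So $\cC$ has the required type.
In the first case $C$ is linear. In the second, with $D=\Phi(\cD)$, we have
$\langle C\rangle=L\times\langle D\rangle$ and $K(C)=L\times K(D)$, so $C$ has
the same $\br$ and $\bk$ as $D$.
\end{demo}

Theorem \ref{theo:main} is \cite[Proposition 4 and Theorem 4]{FPV}, together
with the linear case. The list of odd values of $\bk$ printed there ends at
$2\lceil(\delta-1)/2\rceil+1$, which is $\delta+1$ when $\delta$ is even. That
value is impossible by Proposition \ref{prop:kernel}, and the proofs in
\cite{FPV} also take $\bk\leq\delta$. The results on each parameter alone
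\cite[Propositions 1 and 3, Theorems 2 and 3]{FPV} now need no construction of
their own.

\begin{coro}
For the $\add$-linear codes of a given type satisfying (\ref{eq:type}), the
values taken by $\br$ are exactly $0,1,\ldots,\min(s,\binom{\delta}{2})$, and
the values taken by $\bk$ are exactly
$$\begin{cases}
0 & \text{if } s=0,\\
\text{the even integers in } \{0,\ldots,\delta\} & \text{if } s=1,\\
\text{the integers in } \{0,\ldots,\delta\} \text{ other than } 1
  & \text{if } s\geq2.
\end{cases}$$
\end{coro}

\begin{demo}
Theorem \ref{theo:main} excludes all other values and allows
$\br=\bk=0$. To obtain a listed $\br>0$, pair it with $\bk=2$ if $\br=1$, and
with $\bk=\delta$ otherwise. To obtain a listed $\bk>0$, pair it with $\br=1$
if it is even, and with $\br=2$ if it is odd.
\end{demo}

\begin{ex}
For $m=3$, $\rho=2$ and $I_2=\{1,2\}$, the code $\cD$ is generated by the rows
$v_1,v_2,v_3$ of
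$$\left(\begin{array}{ccc|cc}
1&0&0&1&1\\
0&1&0&1&1\\
0&0&1&1&0
\end{array}\right).$$
Here $B(v_1,v_2)=(2,2)$ and $B(v_1,v_3)=B(v_2,v_3)=(2,0)$, and
$(\br,\bk)=(2,3)$. If the last column is deleted, then $\br$ drops to $1$, so
$\bk$ must become even. Indeed, $v_1+v_2+v_3$ enters the radical and $\bk=2$.
\end{ex}

\section{Conclusion}\label{sec:concl}

The rank and the kernel dimension of a $\add$-linear code are
$\gamma+2\delta+\dim W$ and $\gamma+2\delta-\dim V$, where
$B:V\times V\rightarrow W$ records the syndromes of binary sums of codewords.
The type bounds $\dim V$ by $\delta$ and $\dim W$ by $s$. The other
restrictions found in \cite{FPV} hold for any alternating bilinear map with
zero radical whose values span its target, and formula (\ref{eq:eval}) shows
that there are no more. The equalities $\langle C\rangle=\Phi(\cS)$ and
$K(C)=\Phi(\cK)$ also recover the result of \cite{FPV} that the span and the
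kernel are themselves $\add$-linear.

\end{document}
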